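\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AEl}{\mathcal E}
\newcommand{\ti}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Almost Elliptic Picard Potentials]{Almost Elliptic Picard Potentials of the KdV and AKNS Hierarchies -- The Exact Range of the Gesztesy--Weikard Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy and Weikard proved that an elliptic potential is algebro-geometric precisely when its linear problem has only meromorphic solutions. We determine how far double periodicity can be relaxed to almost periodicity in the plane. For both the KdV and the AKNS hierarchy, the characterization holds for all almost elliptic potentials with frequencies in a group $G\subset\R^2$ if and only if $G$ is not dense. Thus one period suffices, while the characterization fails for three basic frequencies and for uniform limits of elliptic finite-gap potentials.
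\end{abstract}
\maketitle

\section{Introduction.}

Around 1880, prompted by Hermite's work on Lam\'e's equation, Picard described the solutions of a linear differential equation with elliptic coefficients under the sole assumption that they are meromorphic. More than a century later Gesztesy and Weikard found that this assumption, imposed for all values of a spectral parameter, detects integrability. An elliptic function $q$ solves a stationary KdV equation if and only if all solutions of $y''+qy=zy$ are meromorphic for every $z$ \cite{GW96}. They obtained the analogous result for the AKNS hierarchy in \cite{GW98}. These are the main results, Theorems 3.12 and 4.8, of their survey \cite{GW}.

Some global hypothesis is needed, since any entire potential has only entire solutions. Weikard \cite{We} treated rational potentials bounded at infinity and simply periodic ones bounded at the ends of the period strip. Gesztesy, Unterkofler, and Weikard \cite{GUW} turned all three cases into explicit equations for the poles, and Chalykh, Etingof, and Oblomkov \cite{CEO} studied the elliptic problem in several variables. In the one-variable results just mentioned, the potential has finitely many poles modulo its periods. Certain periodic potentials with infinitely many poles in a period strip arise from minimal surfaces. Meeks, P\'erez, and Ros showed by a geometric argument that these are algebro-geometric (see \cite{MP}).

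Typical algebro-geometric potentials are quasi-periodic, so one may ask whether exact periods matter at all. A natural setting for this question is the class of almost elliptic functions, introduced by Sunyer i Balaguer \cite{Su} and studied by Favorov \cite{Fa}. These are the meromorphic functions which are uniformly almost periodic on the whole plane in the spherical metric. Their frequencies form a subgroup of $\R^2$, and lattices correspond to elliptic functions.

We answer the question for every subgroup $G$ of $\R^2$: \emph{the Gesztesy--Weikard characterization holds for all almost elliptic potentials with frequencies in $G$ if and only if $G$ is not dense} (Theorems \ref{main} and \ref{akns}).

If $G$ is not dense there is one period, and an inequality of Bernstein type takes the place of the second. Most of the paper concerns dense $G$, where we construct a potential of infinite genus with only meromorphic solutions. We add handles to a spectral curve one at a time. To keep each perturbation small on the entire plane, we attach the handle where the Floquet solutions grow in no direction. The difficulty is to retain such a point for the next step. We single out a degenerate kind of point, called a fold, and show that attaching a suitable handle at a fold creates a new fold.

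The deformation tools are known. Differentials with real periods were used systematically by Krichever; see Grushevsky and Krichever \cite{GK} for the pair needed here. Period-preserving deformations and the opening of double points appear in Ercolani, Kn\"orrer, and Trubowitz \cite{EKT}, Grinevich and Schmidt \cite{GS}, Hauswirth, Kilian, and Schmidt \cite{HKS}, and Ogilvie \cite{Og}. To our knowledge, the regeneration of folds and its consequences are new.

Section \ref{back} collects background material. Section \ref{def} studies folds on spectral curves. Section \ref{kdv} proves the characterization for the KdV hierarchy, and Section \ref{ak} does the same for the AKNS hierarchy.

\section{Background and Known Results.}\label{back}

\subsection{The Stationary KdV Hierarchy and Picard Potentials.}

\begin{definition}
Let $q$ be meromorphic on $\C$. We call $q$ a \emph{Picard potential} if, for every $z\in\C$, all solutions of $y''+qy=zy$ are meromorphic on $\C$. (No periodicity is assumed.) We call $q$ \emph{algebro-geometric} if it solves a stationary KdV equation or, equivalently \cite[Section 3]{GW}, if
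\begin{equation}\label{appell}
F'''+4(q-z)F'+2q'F=0
\end{equation}
has a nonzero solution $F(z,x)$ which is polynomial in $z$ and meromorphic in $x$. The least degree of such an $F$ is the \emph{genus} of $q$. If there is no such $F$, the genus is infinite.
\end{definition}

Products of two solutions of $y''+qy=zy$ satisfy \eqref{appell}. This equation also has a formal solution $\hat F=\sum_{j\ge0}\hat f_jz^{-j}$, where $\hat f_0=1$ and the $\hat f_j$ are universal differential polynomials in $q$. Every formal Laurent solution in $1/z$ is $c(z)\hat F$ with $c$ independent of $x$ \cite[Ch.~1]{GH}. Hence $q$ has genus at least $g$ exactly when $\hat f_1',\dots,\hat f_g'$ are linearly independent.

\begin{theorem}[{\cite[Theorem 3.10 and the proof of Theorem 3.7]{GW}, \cite{We}}]\label{known}
Every algebro-geometric potential is a Picard potential. At a pole $b$ of a Picard potential, the principal part is $-s_b(s_b+1)(x-b)^{-2}$ for a positive integer $s_b$, and the solutions have poles of order at most $s_b$.
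\end{theorem}

Let $\chi$ be the chordal metric, normalized by $\chi(0,\infty)=1$.

\begin{lemma}\label{limits}
Let $q_n\to q\not\equiv\infty$ locally uniformly with respect to $\chi$.
\begin{itemize}
\item[(i)] If all $q_n$ have genus less than $g$, so does $q$.
\item[(ii)] If all $q_n$ are Picard potentials with $s_b=1$ at every pole, so is $q$.
\end{itemize}
\end{lemma}

\begin{proof}
On a small disk without poles of $q$ all derivatives converge. Linear dependence is a closed condition, so (i) follows.

Let $b$ be a pole of $q$ of order $m$. By Hurwitz's theorem, $m/2$ double poles of $q_n$ tend to $b$. Subtracting their principal parts and using the maximum principle, we see that $q+m(x-b)^{-2}$ is holomorphic at $b$. Hence $m=2$ and $b$ is a regular singular point. The monodromy around $b$ is a limit of identity matrices, so all solutions are meromorphic at $b$.
\end{proof}

\subsection{Almost Elliptic Functions.}

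For $\lambda\in\R^2$ and $x\in\C$ put $\langle\lambda,x\rangle=\lambda_1\Re x+\lambda_2\Im x$. Let $d(u,v)=\sup_{x\in\C}\chi(u(x),v(x))$.

\begin{definition}
Let $G$ be a subgroup of $\R^2$. A meromorphic function $q$ is \emph{almost elliptic with frequencies in $G$}, written $q\in\AEl(G)$, if for every $\varepsilon>0$ there are $\lambda^1,\dots,\lambda^n\in G$ and $\delta>0$ such that
\[
\max_j|e^{i\langle\lambda^j,T\rangle}-1|<\delta\quad\text{implies}\quad d(q(\cdot+T),q)<\varepsilon .
\]
\end{definition}

If $G$ is a lattice, then $\AEl(G)$ is the field of elliptic functions for the dual lattice $\{T:\langle G,T\rangle\subset2\pi\Z\}$. More generally, if $G$ is not dense, there is an $\Omega\ne0$ with $\langle G,\Omega\rangle\subset2\pi\Z$, and $\Omega$ is a period of every $q\in\AEl(G)$.

A $d$-limit of functions in $\AEl(G)$ belongs to $\AEl(G)$ unless it is identically $\infty$. Each $q\in\AEl(G)$ is uniformly continuous with respect to $\chi$, and its translates form a totally bounded set for $d$. Their closure, the \emph{hull} of $q$, is therefore compact. It contains a constant, finite or infinite, only if $q$ equals that constant.

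\subsection{Theta Functions and Differentials with Real Periods.}

By a \emph{curve} of genus $g$ we mean the compact Riemann surface $\Gamma$ of $w^2=R(z)$, where $R$ is monic of degree $2g+1$ with simple roots, together with a canonical homology basis $a_j,b_j$. Curves which differ by a translation of $z$ are identified. Near infinity we write $z=k^2$, $w\sim k^{2g+1}$.

Let $B$ be the period matrix and $\theta(\xi)=\sum_{n\in\Z^g}e^{\pi i\,n\cdot Bn+2\pi i\,n\cdot\xi}$. Let $2\pi iU$ be the vector of $b$-periods of the differential with zero $a$-periods whose only singularity is $dk$ at infinity.

We use the theorem of Its and Matveev \cite{IM} in the following form (see \cite[Ch.~3]{BBEIM}, \cite[Ch.~1]{GH}). If $D\in\C^g$ and $\theta(Ux+D)\not\equiv0$, then for
\begin{equation}\label{IM}
q(x)=2\frac{d^2}{dx^2}\ln\theta(Ux+D)
\end{equation}
equation \eqref{appell} has a monic polynomial solution $F$ of degree $g$ with
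\[
F'^2-2FF''-4(q-z)F^2=4R(z+z_0)
\]
for some constant $z_0$. Any other polynomial solution is $c(z)F$, where $c$ is rational and $c(z)^2R(z+z_0)$ is a polynomial. Since $R$ has simple roots, $c$ is a polynomial. Thus \eqref{IM} has genus exactly $g$.

The imaginary parts of the periods of a holomorphic differential can be prescribed arbitrarily, and they determine it. So there is a unique pair $P=(P_1,P_2)$ of polynomials of degree $g$, with leading coefficients $-i/2$ and $1/2$, such that
\[
dp=(dp_1,dp_2)=P(z)\,dz/w
\]
has real periods $\lambda(\gamma)=\oint_\gamma dp\in\R^2$. We call $\Gamma$ \emph{coprime} if $P_1$ and $P_2$ have no common root. By $p$ we mean a branch of $\frac12\int_{(z,-w)}^{(z,w)}dp$. Two branches at the same point differ by half a period.

The differential $i(\Re x\,dp_1+\Im x\,dp_2)$ has singularity $x\,dk$. Subtracting the holomorphic differential with the same $a$-periods and taking $b$-periods gives
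\begin{equation}\label{Ux}
2\pi\,Ux=\big(\langle\lambda(b_j),x\rangle\big)_{j=1}^g-B\big(\langle\lambda(a_j),x\rangle\big)_{j=1}^g .
\end{equation}

\section{Spectral Curves and their Folds.}\label{def}

In this section a prime on $p$ or $R$ denotes $d/dz$.

\subsection{Periods as Coordinates.}

The following lemma is of a familiar type (cf.~\cite{GS}, \cite{GK}). In it the periods may be complex.

\begin{lemma}\label{coord}
Start from a coprime curve, and fix the two highest coefficients of $R$ and the leading coefficients of $P_1$ and $P_2$. Then the $4g$ periods of $dp_1,dp_2$ are local holomorphic coordinates on the space of triples $(R,P_1,P_2)$. If instead the periods are held fixed and the leading coefficient $\ell$ of $P_2$ varies, then $\det(\partial_\ell p,p')$ is a nonzero constant.
\end{lemma}

\begin{proof}
Let a dot denote a first variation, at fixed $z$, which preserves the periods. Then $\dot p_j$ is single-valued and odd in $w$, with at most simple poles at the finite branch points. So $\dot p_j=u_j/w$ for a polynomial $u_j$. Comparing the terms in $w^{-3}$ of $(u_j/w)'$ and of the variation of $P_j/w$ yields
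\begin{equation}\label{roots}
u_j(E)R'(E)=P_j(E)\dot R(E)\qquad\text{whenever }R(E)=0 .
\end{equation}
Hence $\det(\dot p,p')=(u_1P_2-u_2P_1)/R$ is a polynomial.

If the leading coefficients are fixed, then $\dot p$ vanishes at infinity and $\deg u_j\le g$. Thus $u_1P_2=u_2P_1$, and coprimality gives $u_j=cP_j$ with $c$ constant. By \eqref{roots}, $\dot R=cR'$. Since $\deg\dot R<2g$, we get $c=0$, and the variation is trivial. The space of triples has dimension $4g$, so the first claim follows.

If $\dot\ell\neq0$, then $\deg u_1\le g$ and $\deg u_2=g+1$. Hence $u_1P_2-u_2P_1$ has degree $2g+1$, which proves the second claim.
\end{proof}

Thus the curves near a coprime curve are parametrized by their real periods. We denote them by $\Gamma(\lambda)$, where $\lambda$ is the $2g\times2$ matrix with rows $\lambda(a_j),\lambda(b_j)$.

\subsection{Folds.}

\begin{definition}
Let $p$ be a holomorphic map from a neighborhood of $t_0\in\C$ to $\C^2$. We call $t_0$ a \emph{fold} if $p(t_0)\in\R^2$ and if, after a real linear change of coordinates in $\C^2$, $p_1$ is a local coordinate and $p_2=f(p_1)$, where
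\[
f'(\xi_0)\in\R,\qquad f''(\xi_0)^2\notin\R,\qquad \xi_0=p_1(t_0).
\]
A fold of a curve is a fold of its integral $p$ at a point which is not a branch point.
\end{definition}

A real linear change of coordinates multiplies $f''(\xi_0)$ by a nonzero real number, so the choice of coordinates is immaterial.

Consider any holomorphic map close to $p$ near a fold, and again write it as $p_2=f(p_1)$. The restriction of $\Im f$ to $\R$ has a unique critical point $\xi$ near $\xi_0$. Put
\begin{equation}\label{dk}
\delta=\Im f(\xi),\qquad\kappa=f''(\xi)/2 .
\end{equation}
The map takes a value in $\R^2$ at exactly two, one, or no points near $t_0$ according as $\delta\Im\kappa$ is negative, zero, or positive. We call this number of points the \emph{type} of the map. It is invariant under real affine changes of coordinates. Types $0$ and $2$ are open conditions, and a map of type $1$ has a fold.

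Suppose the member $\nu_*$ of a continuous family of maps, with parameter in an open subset of $\R^n$, has a fold. The fold is \emph{accessible} if $\nu_*$ is a limit of parameters of type $2$. It is \emph{crossed} if $\nu_*$ is in addition a limit of parameters of type $0$. A fold is crossed whenever the derivative of $f(\xi_0)$ with respect to some real parameter is not real, because its imaginary part is the derivative of $\delta$.

\begin{lemma}\label{stable}
Suppose a family has a crossed fold at $(t_0,\nu_*)$, and fix a neighborhood of this point. Every continuous family which is uniformly close enough to the given one has an accessible fold in that neighborhood.
\end{lemma}

\begin{proof}
Choose parameters of types $2$ and $0$ close to $\nu_*$. They keep their types in the perturbed family. On the segment from the former to the latter, the first parameter which is not of type $2$ must be of type $1$.
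\end{proof}

\subsection{A Fold in Genus Two.}

\begin{theorem}\label{start}
There are an integer $4\times2$ matrix $N$, a matrix $\nu^*\in GL_2(\R)$, and a coprime curve of genus two with periods $N\nu^*$ which has a fold that is accessible in the family $\nu\mapsto\Gamma(N\nu)$.
\end{theorem}

\begin{proof}
Consider $R=z^5+z+\rho_3z^4+\rho_2z^3$ for small $\rho=(\rho_2,\rho_3)\in\C^2$, and write
\begin{align*}
\omega_+&=dp_2+i\,dp_1=(z^2+\alpha_1z+\alpha_0)\,dz/w,\\
\omega_-&=dp_2-i\,dp_1=(\beta_1z+\beta_0)\,dz/w .
\end{align*}
The coefficients are real analytic in $\rho$. They are determined by the relation $[\omega_+]=\overline{[\omega_-]}$ in $H^1(\Gamma,\C)$.

At $\rho=0$ put $e_j=[z^jdz/w]$. The automorphism $(z,w)\mapsto(iz,e^{\pi i/4}w)$ acts on the basis $e_0,\dots,e_3$ with the distinct eigenvalues $e^{\pi i(2j+1)/4}$. Hence $\bar e_j$ is a nonzero multiple of $e_{3-j}$. It follows that $\alpha_0=\alpha_1=\beta_0=0$ and $\beta_1=\beta\ne0$ at $\rho=0$.

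The exact forms $d(z^n/w)$ and $d(z^nw)$ give
\[
[z^ndz/w^3]=\frac{5-2n}4\,e_{n-1},\qquad e_{n+4}=-\frac{2n+1}{2n+5}\,e_n .
\]
So the first variations of $[\omega_+]$ and $[\omega_-]$ in the direction $\rho$ are
\[
\Big(\dot\alpha_1-\frac{3\rho_3}8\Big)e_1+\Big(\dot\alpha_0-\frac{\rho_2}8\Big)e_0,\qquad
\dot\beta_1e_1+\Big(\dot\beta_0-\frac{\beta\rho_3}8\Big)e_0+\frac{3\beta\rho_2}8e_3 .
\]
These are conjugate to each other. Therefore $\dot\beta_0=\beta\rho_3/8$ and $\dot\alpha_0=\rho_2/8+C\bar\rho_2$ for some constant $C$. Fix $\rho_2$ with $\dot\alpha_0\ne0$.

Now replace $\rho$ by $h^2\rho$, with $h>0$ small, and put $z=h^2v^2$. Locally uniformly in $v$ and $\rho_3$,
\[
\int_0\omega_+=2h^3\big(\dot\alpha_0v+O(h^2)\big),\qquad
\int_0\omega_-=2h^3\big(\dot\beta_0v+\beta v^3/3+O(h^2)\big).
\]
Multiplying these integrals by conjugate constants amounts to a real linear change of $p$. Doing so and rescaling $v$, we bring their limits as $h\to0$ into the form
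\[
I_+=v,\qquad I_-=\tau v+v^3,
\]
where $\tau$ is a nonzero constant times $\rho_3$.

Use the real coordinates $(I_++I_-)/2$ and $(I_+-I_-)/(2i)$. At $v_0=e^{\pi i/6}/\sqrt2$ and $\tau_0=1-3v_0^2$ we have $I_-=\bar v_0=\overline{I_+}$ and $dI_-/dv=1$. Hence $f'=0$ and $f''=3iv_0$, whose square is not real. This is a fold. It is crossed, since $\partial_\tau f=iv_0/2\ne0$ and $\tau$ is complex.

By Lemma \ref{stable}, for small $h$ and a suitable $\rho_3$ the curve has a fold. It is coprime: the root of $\beta_1z+\beta_0$ is $O(h^2)$, and there $z^2+\alpha_1z+\alpha_0=h^2\dot\alpha_0+O(h^4)\ne0$. Call this curve $\Gamma(\lambda_*)$.

Next vary $\ell$ as in Lemma \ref{coord}. Since $\det(\partial_\ell p,p')\neq0$, we have $\partial_\ell f\ne0$, and the fold is crossed in this family. A real linear map close to the identity restores the leading coefficients $(-i/2,1/2)$ and preserves types. Hence the fold is crossed in the family $A\mapsto\Gamma(\lambda_*A)$, where $A\in GL_2(\R)$ is near the identity.

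Finally, approximate $\lambda_*$ by a rational matrix $N/n$. By Lemma \ref{stable} the family $A\mapsto\Gamma(NA/n)$ has an accessible fold. Put $\nu=A/n$.
\end{proof}

\subsection{Attaching a Handle at a Fold.}

The next theorem is the main step of the construction.

\begin{theorem}\label{step}
Let $\Gamma(\lambda_*)$ be a coprime curve of genus $g\ge2$ with a fold. For every $\lambda$ of type $2$ close enough to $\lambda_*$ there is a continuous family of coprime curves $\ti\Gamma(\lambda,\nu)$ of genus $g+1$, with $\nu$ in an open set $\mathcal N_\lambda\subset\R^2$, which has the following properties.
\begin{itemize}
\item[(i)] The periods over $a_j,b_j$, $j\le g$, are given by $\lambda$. The period over $a_{g+1}$ is $0$ and that over $b_{g+1}$ is $\nu$.
\item[(ii)] Some member of the family $\nu\mapsto\ti\Gamma(\lambda,\nu)$ has an accessible fold.
\item[(iii)] As $\lambda\to\lambda_*$, uniformly in $\nu\in\mathcal N_\lambda$, the upper left $g\times g$ block of the period matrix $\ti B$ tends to $B(\lambda_*)$ and $\Im\ti B_{g+1,g+1}\to\infty$. The vector $\nu$ and the entries $\ti B_{j,g+1}$, $j\le g$, stay bounded.
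\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: Opening a double point.}
Let $V$ be a small disk about the $z$-coordinate $z_*$ of the fold, and let $V^+$ be its lift containing the fold. Represent $a_j,b_j$ by cycles avoiding both lifts of $V$. For $(c,e)$ near $(z_*,0)$, and $R$ near the polynomial of $\Gamma(\lambda_*)$, consider
\[
\ti w^2=R(z)\eta^2,\qquad\eta^2=(z-c)^2-e,\qquad d\ti p=\ti P(z)\,dz/\ti w .
\]
Here $\ti P_1,\ti P_2$ have degree $g+1$ and leading coefficients $-i/2,1/2$, and the two highest coefficients of $R$ are fixed. Outside $V$ we take $\eta\sim z-c$ and $\ti w=w\eta$. Put $a_{g+1}=\partial V^+$, suitably oriented.

We require $d\ti p$ to have the periods $\lambda$ over the old cycles and period $0$ over $a_{g+1}$. These are $4g+2$ equations for the $4g+2$ free coefficients of $(R,\ti P)$, and they are holomorphic also at $e=0$. At $e=0$ the last two say that $\ti P(c)=0$, that is, $\ti P=(z-c)P$. The others then reduce to those of Lemma \ref{coord}. So the linearization is invertible, and there is a solution $(R,\ti P)$ holomorphic in $(c,e,\lambda)$. At $e=0$ it gives $\Gamma(\lambda)$ and $d\ti p=dp$.

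Define $\ti p$ near $\partial V^+$ as half the integral of $d\ti p$ from the conjugate point, along a path which avoids the old cycles. Use the same branch for $p$. Since the $a_{g+1}$-period vanishes, $\ti p$ is single-valued on the handle over $V$. As $d\ti p$ is odd,
\begin{equation}\label{mA}
\ti p=m+\eta A(z)
\end{equation}
there, with $m\in\C^2$ constant and $A$ holomorphic in $V$. The formula $m=\frac1{2\pi i}\oint_{\partial V}\ti p\,dz/\eta$ and Cauchy's formula for $A$ show that both are holomorphic in $(c,e,\lambda)$. At $e=0$,
\begin{equation}\label{e0}
m=p(c),\qquad A(z)=\frac{p(z)-p(c)}{z-c}.
\end{equation}
Closing the path through the handle gives a cycle $b_{g+1}$ which completes the canonical basis. Its period is $2m$. Hence, if $\lambda$ and $m$ are real and $e\ne0$, we have a curve of genus $g+1$ satisfying (i) with $\nu=2m$.

\emph{Step 2: The new period is a free parameter.}
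At $e=0$ the function $\partial_e\ti p$ is single-valued and odd on $\Gamma(\lambda)$, and it vanishes at infinity. By \eqref{mA},
\begin{equation}\label{de}
\partial_e\ti p=\partial_em-\frac{A(z)}{2(z-c)}+(z-c)\partial_eA(z).
\end{equation}
Thus $\partial_e\ti p_j=u_j/((z-c)w)$ with $\deg u_j\le g+1$. The polynomial $u_1P_2-u_2P_1$ has degree at most $2g+1$. It vanishes at the roots of $R$, by the argument for \eqref{roots}. It also vanishes at $c$, because $A(c)=p'(c)$. Hence it is zero, and $\det(\partial_e\ti p,p')\equiv0$.

Insert \eqref{de} in this identity and let $z\to c$. Since $A(z)=p'(c)+\frac12p''(c)(z-c)+\cdots$, we obtain
\begin{equation}\label{jac}
\det(\partial_em,p'(c))=\tfrac14\det(p'(c),p''(c)).
\end{equation}
In coordinates adapted to the fold, write $p_2=f(p_1)$ on $\Gamma(\lambda)$. The right side of \eqref{jac} is $p_1'^3f''/4\ne0$, and $\partial_cm=p'(c)$. So $(c,e)\mapsto m$ is biholomorphic near $(z_*,0)$, uniformly for $\lambda$ near $\lambda_*$, and we may prescribe $m$. Moreover, \eqref{e0} and \eqref{jac} give
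\begin{equation}\label{normal}
m_2-f(m_1)=-\tfrac14p_1'(c)^2f''(p_1(c))\,e+O(e^2),\qquad p_1(c)=m_1+O(e).
\end{equation}

\emph{Step 3: Rescaling.}
Let $\xi$ and $\delta$ be as in \eqref{dk} for $\Gamma(\lambda)$, and let $\kappa$ be the value of $f''/2$ at the given fold. After a real affine change of coordinates, which converges as $\lambda\to\lambda_*$, we have
\[
f(t)=i\delta+(\kappa+o(1))t^2+O(t^3).
\]
As $\lambda$ is of type $2$, $\delta=\sigma h^2$, where $\sigma=-\operatorname{sgn}\Im\kappa$, $h>0$, and $h\to0$.

In these coordinates prescribe $m=(ha,h^2r)$, with $(a,r)$ in a bounded subset of $\R^2$. By \eqref{normal},
\[
p_1'(c)^2e/h^2\longrightarrow\epsilon=2a^2-2(r-i\sigma)/\kappa,\qquad p_1(c)=ha+O(h^2).
\]
Put $z=c+hv/p_1'(c)$ and $\eta=h\zeta/p_1'(c)$. From \eqref{e0} and $e=O(h^2)$ we get
\[
A_1=p_1'(c)+O(h),\qquad A_2=hp_1'(c)\big(\kappa(v+2a)+o(1)\big),
\]
locally uniformly in $v$. Therefore $(\ti p_1/h,\ti p_2/h^2)$ converges to the family
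\begin{equation}\label{model}
\pi_1=a+\zeta,\qquad\pi_2=r+\kappa(v+2a)\zeta,\qquad\zeta^2=v^2-\epsilon,
\end{equation}
with real parameters $(a,r)$.

\emph{Step 4: The family \eqref{model} has a crossed fold.}
Recall that $\kappa^2\notin\R$. For small $a_0>0$ put $v_0=-a_0\kappa/\Re\kappa$. Choose $\zeta_0>0$ so that
\[
r_0=i\sigma+\kappa\big(a_0^2-v_0^2/2+\zeta_0^2/2\big)
\]
is real. This is possible, because the condition reads $\zeta_0^2=2/|\Im\kappa|+O(a_0^2)$. At $(a_0,r_0)$ we then have $\epsilon=v_0^2-\zeta_0^2$, which is nonzero since $v_0^2\notin\R$. Both $v$ and $\zeta$ are local coordinates at $(v_0,\zeta_0)$, and
\[
\frac{d\pi_2}{d\pi_1}=\kappa(v+2a)+\frac{\kappa\zeta^2}v,\qquad
\frac{d^2\pi_2}{d\pi_1^2}=\frac{\kappa\zeta}v\Big(3-\frac{\zeta^2}{v^2}\Big).
\]

The numbers $\kappa(v_0+2a_0)=a_0|\kappa|^2/\Re\kappa$ and $\kappa/v_0$ are real. So $\pi_1$, $\pi_2$, and $d\pi_2/d\pi_1$ are real at this point. The second derivative is a nonzero real multiple of $3-T\kappa^{-2}$, where $T=(\zeta_0\Re\kappa/a_0)^2\to\infty$ as $a_0\to0$. Its imaginary part is nonzero, and so is its real part for small $a_0$. Fix such an $a_0$. The point is then a fold.

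The derivative of $\pi_2$ with respect to $r$, at fixed $a$ and $\pi_1$, equals $1-\zeta_0/v_0\notin\R$. Hence the fold is crossed.

Let $\mathcal N_\lambda$ correspond to a fixed small disk about $(a_0,r_0)$ on whose closure $\epsilon\ne0$. Then $e\ne0$ for $\lambda$ near $\lambda_*$, and Lemma \ref{stable} gives (ii).

\emph{Step 5: Coprimality and the period matrix.}
As $\lambda\to\lambda_*$ we have $\ti P\to(z-z_*)P$. So a common root of $\ti P_1$ and $\ti P_2$ would have to approach $z_*$. In the coordinates of Step 3, $\ti P_1$ has exactly one root near $z_*$. The functions
\[
\zeta\frac{d}{dv}\frac{\ti p_1}h\longrightarrow v,\qquad
\zeta\frac{d}{dv}\frac{\ti p_2}{h^2}\longrightarrow\kappa(2v^2+2av-\epsilon)
\]
are holomorphic in $v$ and differ from $\ti P_1,\ti P_2$ by nonvanishing factors. So $v\to0$ at that root, and the second function tends to $-\kappa\epsilon\ne0$ there. The new curves are therefore coprime.

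Statement (iii) is the usual behavior near a double point, and we recall the reason. The normalized holomorphic differentials are $\ti\omega_j=C_j(z)\,dz/\ti w$ with $\deg C_j\le g$. The linear system which determines them remains nonsingular at $e=0$. There its solutions are the old differentials for $j\le g$, and a differential with nonzero residues for $j=g+1$. Hence all periods over $b_1,\dots,b_g$ converge. By Fatou's lemma,
\[
\Im\ti B_{g+1,g+1}=\frac i2\int\ti\omega_{g+1}\wedge\overline{\ti\omega_{g+1}}\longrightarrow\infty.
\]
Finally, $\nu=2m$ is bounded by construction.
\end{proof}

\section{Almost Elliptic KdV Potentials.}\label{kdv}

\subsection{Frequency Groups which are not Dense.}\label{nd}

Let $q\in\AEl(G)$ have a period $\Omega\neq0$. Each element of its hull has no poles on some circle about $0$ of radius between $1$ and $2$, and a bound on that circle persists for nearby elements. By compactness there is a $K$ such that every $a\in\C$ is the center of a circle $C_a$, of radius between $1$ and $2$, contained in
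\[
X=\{x:|q(x)|\le K\}.
\]
By uniform continuity, the poles of $q$ have distance at least some $\rho\in(0,1)$ from $X$. Write $\|u\|=\sup_X|u|$.

\begin{lemma}\label{bern}
For each $n$ there is a constant $C$ with the following property. Suppose $u$ is meromorphic, has poles only at poles of $q$, and has at most $n$ poles inside each $C_a$, counted with multiplicity. Then $\|u'\|+\|u''\|\le C\|u\|$.
\end{lemma}

\begin{proof}
Let $a\in X$, and multiply $u$ by $\prod(x-b)$, taken over its poles inside $C_a$ with multiplicity. The product is holomorphic in the disk and bounded by $4^n\|u\|$. Hence $|u|\le(8/\rho)^n\|u\|$ for $|x-a|\le\rho/2$. Now apply Cauchy's estimates at $a$.
\end{proof}

\begin{theorem}\label{pos}
If $G$ is not dense, every Picard potential in $\AEl(G)$ is algebro-geometric.
\end{theorem}

\begin{proof}
Let $M(z,x)$ be the transfer matrix for $(y,y')$ from $x$ to $x+\Omega$. By the Picard property it does not depend on the path. Let $\Delta(z)$ be its trace and $u(z,x)$ its upper right entry. If $y_1,y_2$ are solutions with Wronskian one, then
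\[
u(z,x)=y_1(x)y_2(x+\Omega)-y_2(x)y_1(x+\Omega).
\]
Thus $u$ solves \eqref{appell}. The equations $M'=\big[\big(\begin{smallmatrix}0&1\\z-q&0\end{smallmatrix}\big),M\big]$ and $\det M=1$ give
\begin{equation}\label{quad}
u'^2-2uu''+4(z-q)u^2=\Delta^2-4 .
\end{equation}
The standard large $z$ asymptotics along a pole-free segment $[x,x+\Omega]$ show that $\Delta$ is not constant. In particular $u\not\equiv0$.

For fixed $z$ the norm $\|u(z,\cdot)\|$ is finite. Indeed, any sequence $x_n\in X$ has a subsequence along which $q(x_n+\cdot)$ converges in the hull. The limit is finite at $0$ and $\Omega$. Along a path joining these points and avoiding its poles, the transfer matrices converge.

By Theorem \ref{known}, $u(z,\cdot)$ has a pole of order at most $2s_b$ at $b$, and
\[
\sum_{b\text{ inside }C_a}2s_b\le\sum_{b\text{ inside }C_a}s_b(s_b+1)=\Big|\frac1{2\pi i}\oint_{C_a}(x-a)q(x)\,dx\Big|\le4K^2 .
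\]
So Lemma \ref{bern} applies with a constant independent of $z$. Then \eqref{quad} gives $(4|z|-C_1)\|u(z,\cdot)\|^2\le|\Delta(z)^2-4|$ for some constant $C_1$. Hence, for some $r$,
\begin{equation}\label{key}
\|u(z,\cdot)\|^2\le|\Delta(z)^2-4|,\qquad|z|\ge r .
\end{equation}

Choose $x_0\in X$ with $u(\cdot,x_0)\not\equiv0$. Let $S$ be the monic polynomial whose zeros, with multiplicity, are those of $\Delta^2-4$ in $|z|\le r$, and put
\[
F(z,x)=\frac{S(z)u(z,x_0)}{\Delta(z)^2-4}\,u(z,x).
\]
For $x\in X$, \eqref{key} shows that $F(\cdot,x)$ is entire and that $|F|\le|S|$ for $|z|\ge r$. So it is a polynomial of degree at most $\deg S$. By interpolation in $z$ and analytic continuation in $x$, $F$ is a polynomial in $z$ with meromorphic coefficients. It is a nonzero solution of \eqref{appell}.
\end{proof}

\subsection{Dense Frequency Groups.}

\begin{theorem}\label{neg}
Let $G$ be dense in $\R^2$. There are $\nu_1,\nu_2,\ldots\in G$ and algebro-geometric potentials $q_g\in\AEl(\Z\nu_1+\dots+\Z\nu_g)$, $g\ge2$, which converge in the metric $d$ to a Picard potential $q\in\AEl(G)$ of infinite genus. Every pole $b$ of $q$ has principal part $-2(x-b)^{-2}$.
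\end{theorem}

\begin{proof}
Fix $N$ as in Theorem \ref{start}. We use curves of genus $g\ge2$ whose periods are described by vectors $\nu_1,\dots,\nu_g\in\R^2$ as follows. The periods over $a_1,a_2,b_1,b_2$ are the integer combinations of $\nu_1,\nu_2$ given by $N$. For $j\ge3$ we have $\lambda(a_j)=0$ and $\lambda(b_j)=\nu_j$.

By \eqref{Ux} there are integer $g\times g$ matrices $N_a,N_b$, depending only on $N$ and $g$, such that
\begin{equation}\label{xi}
Ux+D=\xi(\phi(x)),\qquad\xi(\phi)=(N_b-BN_a)\phi+D,\qquad\phi_j(x)=\frac{\langle\nu_j,x\rangle}{2\pi}.
\end{equation}
All rows of $N_a$ after the second are zero.

Call $(\Gamma,D)$ \emph{regular} if $\theta$ and $\partial_U\theta$ have no common zero on $\xi([0,1]^g)$. In that case the numerator and denominator of
\[
Q(\phi)=2\,\frac{\theta\,\partial_U^2\theta-(\partial_U\theta)^2}{\theta^2}(\xi(\phi))
\]
never vanish together. So $Q$ is a continuous map from $\R^g/\Z^g$ to the Riemann sphere. The potential \eqref{IM} equals $Q(\phi(x))$. It belongs to $\AEl(\Z\nu_1+\dots+\Z\nu_g)$ and has $s_b=1$ at every pole. Regularity persists under small changes of the curve, and $Q$ then changes little in the uniform chordal metric.

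Call $\nu_1,\nu_2$ the \emph{free} frequencies if $g=2$, and $\nu_g$ the free frequency if $g\ge3$. We construct inductively regular pairs $(\Gamma_g^*,D_g)$ with these properties:
\begin{itemize}
\item $\Gamma_g^*$ is coprime;
\item it has a fold which is accessible by varying the free frequencies alone;
\item its other frequencies lie in $G$.
\end{itemize}

For $g=2$ take the curve of Theorem \ref{start}. The theta divisor is a smooth curve of genus two on which $\theta$ vanishes simply. The constant vector field $U\neq0$ is not everywhere tangent to it. So $\theta$ and $\partial_U\theta$ have finitely many common zeros in the Jacobian. The image of $\xi$ is a translate by $D$ of a fixed torus of real dimension two. For a suitable $D_2$ it misses these zeros.

Suppose $(\Gamma_g^*,D_g)$ has been constructed, with associated maps $\xi^*$ and $Q^*$. Its potential has genus $g$. Its deformations converge to it locally uniformly as the free frequencies approach those of $\Gamma^*_g$. By Lemma \ref{limits}(i) there are therefore an $\varepsilon_g>0$ and a neighborhood of these frequencies with the following property:
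\begin{equation}\label{guard}
\begin{gathered}
\text{every meromorphic function within $d$-distance $2\varepsilon_g$ of the potential}\\
\text{of a curve in this neighborhood has genus at least $g$.}
\end{gathered}
\end{equation}
We take $\varepsilon_2<1/2$, and $\varepsilon_g\le\varepsilon_{g-1}/2$ for $g\ge3$.

The parameters of type $2$ form an open set which accumulates at the fold, and $G$ is dense. So the free frequencies can approach those of $\Gamma_g^*$ through parameters of type $2$ lying in $G$. Apply Theorem \ref{step} along such a sequence, and put $D_{g+1}=(D_g,0)$.

For the new curves the last row of $N_a$ is zero, so the large entry $\ti B_{g+1,g+1}$ does not occur in \eqref{xi}. By Theorem \ref{step}(iii), the first $g$ components of $\ti\xi(\phi)$ converge uniformly on $[0,1]^{g+1}$ to $\xi^*(\phi_1,\dots,\phi_g)$, and the last one stays bounded. By \eqref{Ux}, the first $g$ components of $\ti U$ likewise converge to the vector $U$ of $\Gamma_g^*$, and the last one stays bounded.

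Since $\Im\ti B_{g+1,g+1}\to\infty$, the sum of the terms with $n_{g+1}\ne0$ in the theta series tends to zero together with its derivatives. Hence the new pairs are eventually regular, and $\ti Q(\phi)\to Q^*(\phi_1,\dots,\phi_g)$ uniformly in $\phi$ and in $\nu_{g+1}\in\mathcal N_\lambda$. The maps $Q$ of the genus $g$ curves $\Gamma(\lambda)$ also tend uniformly to $Q^*$.

By Theorem \ref{step}(i), the linear functions $\phi_1(x),\dots,\phi_g(x)$ are \emph{exactly the same} for $\Gamma(\lambda)$ and for $\ti\Gamma(\lambda,\nu_{g+1})$. Far enough along the sequence, the potentials of these curves are therefore within $d$-distance $\varepsilon_g$ of each other, for all $\nu_{g+1}\in\mathcal N_\lambda$. Fix such a $\lambda$ in the neighborhood of \eqref{guard}, and let $q_g$ be the potential of $(\Gamma(\lambda),D_g)$. Let $\Gamma^*_{g+1}$ be the curve provided by Theorem \ref{step}(ii). At the next stage we keep $\nu_{g+1}$ in $\mathcal N_\lambda$. This completes the induction and ensures that $d(q_{g+1},q_g)\le\varepsilon_g$.

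The $q_g$ converge to a limit $q$ with $d(q,q_g)\le2\varepsilon_g$. The nonconstant elliptic function $q_2$ has zeros and $2\varepsilon_2<1$, so $q\not\equiv\infty$. Hence $q\in\AEl(G)$. By Theorem \ref{known} and Lemma \ref{limits}(ii), $q$ is a Picard potential with $s_b=1$ at every pole. By \eqref{guard}, its genus is at least $g$ for every $g$.
\end{proof}

\subsection{A Characterization of the Admissible Frequency Groups.}

Theorems \ref{known}, \ref{pos}, and \ref{neg} together give our main result. When $G$ is a lattice, statement (i) below is \cite[Theorem 3.12]{GW}.

\begin{theorem}\label{main}
For a subgroup $G$ of $\R^2$, conditions {\rm(i)} and {\rm(ii)} are equivalent.
\begin{itemize}
\item[(i)] A function in $\AEl(G)$ is an algebro-geometric KdV potential if and only if it is a Picard potential.
\item[(ii)] $G$ is not dense in $\R^2$.
\end{itemize}
\end{theorem}

\begin{corollary}
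There is a Picard potential with three basic frequencies which is not algebro-geometric, and there is none with two. There is also a sequence of elliptic algebro-geometric potentials which converges uniformly on $\C$, in the chordal metric, to a Picard potential that is not algebro-geometric.
\end{corollary}

\begin{proof}
A group with two generators is never dense in $\R^2$, whereas $\Z^2+\Z(\sqrt2,\sqrt3)$ is dense by Kronecker's theorem. For the last claim take $G=\mathbb Q^2$ in Theorem \ref{neg}. Then $\nu_1,\dots,\nu_g$ generate a lattice for each $g$, so $q_g$ is elliptic.
\end{proof}

\begin{remark}
The potentials of Theorem \ref{neg} are complex-valued, and on their hulls we establish only continuity. We do not know whether the characterization holds for dense $G$ if $q$ is also required to be real and bounded on a line, or to come from a smooth function on a torus with Diophantine frequencies.
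\end{remark}

\section{Almost Elliptic AKNS Potentials.}\label{ak}

In this section $p$ and $q$ are meromorphic functions of $x$, neither identically zero. The AKNS system is
\begin{equation}\label{sys}
\Psi'=A\Psi,\qquad A(z,x)=\begin{pmatrix}-iz&q(x)\\p(x)&iz\end{pmatrix}.
\end{equation}
We call $(p,q)$ a \emph{Picard-AKNS potential} if all solutions are meromorphic for every $z$. The pair solves a stationary AKNS equation, and is then called \emph{algebro-geometric}, exactly when
\begin{equation}\label{zc}
W'=[A,W]
\end{equation}
has a nonzero traceless solution which is polynomial in $z$. (In the notation of \cite[Section 4.1]{GW}, $W=JV_{n+1}+\mathcal W_{n+1}$.) Every algebro-geometric pair is a Picard-AKNS potential \cite[Theorem 4.5]{GW}.

\begin{theorem}\label{akns}
For a subgroup $G$ of $\R^2$, conditions {\rm(i)} and {\rm(ii)} are equivalent.
\begin{itemize}
\item[(i)] A pair $p,q\in\AEl(G)\setminus\{0\}$ is algebro-geometric if and only if it is a Picard-AKNS potential.
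\item[(ii)] $G$ is not dense in $\R^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $G$ is dense. Let $u$ be the potential of Theorem \ref{neg}, and take $(p,q)=(1,-u)$. Then \eqref{sys} is equivalent to
\[
\psi_2''+u\psi_2=-z^2\psi_2,\qquad\psi_1=\psi_2'-iz\psi_2,
\]
so the pair is Picard-AKNS. Suppose $W$ were a nonzero traceless polynomial solution of \eqref{zc}. Then $W_{21}\not\equiv0$, since otherwise \eqref{zc} would give $W_{11}=0$ and then $W_{12}=0$. For each $z$, $W_{21}$ is a linear combination of products of second components of solutions. So it satisfies \eqref{appell} for $u$ with spectral parameter $-z^2$. Its even part in $z$, or its odd part divided by $z$, then shows that $u$ has finite genus. This is false, so (i) fails.

Now suppose that $G$ is not dense, and let $(p,q)$ be a Picard-AKNS potential with common period $\Omega$. Define $X$ and $C_a$ as in Subsection \ref{nd}, using the joint hull of $p$ and $q$. By compactness and Hurwitz's theorem, the number of zeros and poles of $p$ and $q$ inside $C_a$, counted with multiplicity, is bounded independently of $a$.

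We claim that the pole orders of the solutions are bounded, uniformly in $z$ and in the pole. The first component satisfies
\[
\psi_1''-(q'/q)\psi_1'+(z^2-izq'/q-pq)\psi_1=0 .
\]
Let $b$ be a pole of $p$ or $q$, and let $n_b$ be the order of $q$ at $b$. By Fuchs' criterion, $pq=c_b(x-b)^{-2}+O((x-b)^{-1})$. The exponents are integers satisfying $t(t-1)-n_bt=c_b$. Thus $c_b$ is real and $c_b\ge-(n_b+1)^2/4$.

Moreover, $pq$ has no residue at $b$. To see this, join $b-r$ to $b+r$, for small $r>0$, by two polygonal paths on opposite sides of $b$ along which $\Re x$ increases strictly. Take $z=iy$ with $y\to+\infty$ and initial value $(1,0)^t$. Volterra iteration along either path gives
\[
e^{-2ry}\psi_1(b+r)=1+\frac1{2y}\int pq\,dx+o(1/y).
\]
The left side does not depend on the path, so the two integrals agree.

It follows that the sum of the $c_b$ inside $C_a$ equals $\frac1{2\pi i}\oint_{C_a}(x-a)pq\,dx$, which is bounded. The number of terms is bounded, and each is bounded below. So the $c_b$, and with them the exponents, are bounded. Since $\psi_2=(\psi_1'+iz\psi_1)/q$, the claim follows.

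Let $M(z,x)$ be the transfer matrix over $\Omega$, let $\Delta$ be its trace, and put $W=M-\frac12\Delta I$. Then $W$ solves \eqref{zc}. As in Theorem \ref{pos}, $\Delta$ is not constant, and the largest norm $\|W\|$ of an entry of $W(z,\cdot)$ is finite. By the claim, Lemma \ref{bern} applies to these entries uniformly in $z$. The equations
\[
W_{12}'=-2izW_{12}-2qW_{11},\qquad W_{21}'=2izW_{21}+2pW_{11}
\]
then give $\|W_{12}\|+\|W_{21}\|\le C\|W\|/|z|$. Since $W_{11}^2+W_{12}W_{21}=(\Delta^2-4)/4$, we obtain $\|W\|^2\le|\Delta^2-4|$ for large $|z|$.

This is the analog of \eqref{key}. Choose $x_0\in X$ and an entry $W_{jk}(\cdot,x_0)\not\equiv0$, and define $S$ as before. Then $S(z)W_{jk}(z,x_0)W(z,x)/(\Delta(z)^2-4)$ is a nonzero traceless polynomial solution of \eqref{zc}. Hence $(p,q)$ is algebro-geometric.
\end{proof}

\end{document}
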